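\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\RR{\mathcal{R}}
\def\OO{\mathcal{O}}
\def\gg{\mathfrak{g}}
\def\bA{\mathbf{A}}
\def\bV{\overline{V}}
\def\bB{\overline{B}}
\def\bM{\overline{M}}
\def\ee{\varepsilon}

\addtocounter{section}{-1}

\begin{document}

\title{Braided Cubes via the Classical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give short proofs of the three main
theorems of Berenstein and Zwicknagl \cite{BZ} on braided symmetric and
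exterior algebras.

If $V$ is a finite-dimensional $U_q(\gg)$-module, the signs of the
eigenvalues of the braiding split $V\otimes V$ into a symmetric and an
exterior square. These determine braided powers $S^n_\sigma V$ and
$\Lambda^n_\sigma V$ for all $n$. Rossi-Doria's example \cite{RD} shows
that such powers can be smaller than the classical ones, so the following
problem is already interesting in rank one.

\begin{problem}
Decompose the braided symmetric and exterior powers of the
$(\ell+1)$-dimensional simple $U_q(gl_2(\CC))$-module $V_\ell$.
\end{problem}

In \cite{BZ} the braided algebras of any $V$ are shown to deform quotients
of certain Poisson algebras, both cubes of $V_\ell$ are decomposed, and
$\Lambda^4_\sigma V_\ell$ is shown to vanish. The cubes are the hardest
part. They are computed by means of quantum Howe duality, dual canonical
bases for $U_q(gl_3(\CC))$, and a combinatorial optimization which puts two
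Gelfand--Tsetlin bases in general position. The fourth exterior power
requires a separate case analysis of leading monomials. Later, Zwicknagl
\cite{Z2} found the higher symmetric powers of $V_\ell$, taking the theorem
on cubes as an input. Chirvasitu and Tucker-Simmons \cite{CT} computed the
difference $S^3_\sigma V-\Lambda^3_\sigma V$ in the Grothendieck group for
all semisimple $\gg$, which does not determine the two terms separately.

We obtain the cubes by treating both at once, at $q=1$. Let $m_+$ and $m_-$
be the multiplicities of a given simple module in $S^3_\sigma V_\ell$ and
$\Lambda^3_\sigma V_\ell$. Counting dimensions gives $m_\pm\ge\pm d$, where
$d\in\{0,1,-1\}$ is the trace of an involution on the multiplicity space of
$V_\ell^{\otimes 3}$. The Jacobi identity at $q=1$ bounds $m_++m_-$ by the
nullity of $\phi=H\wedge E\wedge F$ on the classical multiplicity space.
This operator is tridiagonal and skew-symmetric, and its nullity is $|d|$.
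So the two bounds meet. The vanishing of $\Lambda_\sigma^4V_\ell$ then
follows by looking at the weights of $\Lambda^3_\sigma V_\ell$.

Several of the ingredients are known. The dimension count is that of
\cite[Lemma 2.30]{BZ}, and our proof of the deformation theorem is the
commutator argument of \cite{BZ} without its categorical framework. The
description of the Jacobian through $\phi$ is used in \cite{Z1,Z2}. In
\cite{Z2} leading monomials show that
$\phi:\Lambda^3\bV_\ell\to S^3\bV_\ell$ is injective for odd $\ell$; the
leading coefficient used there can vanish for even $\ell$. Finally, $\phi$
is proportional to the triple product of three angular momenta
\cite{Ch,LL}, which also defines the volume operator of loop quantum
gravity. Its tridiagonal form and the simplicity of its spectrum are known
in that setting \cite{DPR,BT,BR}, so Proposition \ref{pr:kernel} below is
not new, although we prove it directly. The contribution of this note is to
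combine these facts into a proof of the theorem on cubes for all $\ell$,
and to deduce the vanishing theorem from it. We do not reprove the auxiliary
theorems of \cite{BZ} on general position and on products of three
different modules, since they are no longer needed.

\section{Definitions and notation}
\label{sect:definitions}

Let $\gg$ be a complex reductive Lie algebra. As in \cite{BZ}, $\OO_f$ is
the category of finite-dimensional $U_q(\gg)$-modules over $\CC(q)$ with a
weight decomposition. Put $h=q-1$ and let $\bA\subset\CC(q)$ be the ring of
functions regular at $q=1$. The flip of two tensor factors is denoted by
$\tau$. We use the following standard facts (see \cite{CP,J} and
\cite[Section 3]{Dr}).

\smallskip

\noindent $\bullet$ The category $\OO_f$ is semisimple, and its objects are
determined by their characters. Each object $V$ has a weight basis whose
$\bA$-span $L$ is stable under the generators $E_i,F_i$. The {\it classical
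limit} $\bV=L/hL$ is the $\gg$-module with the same character as $V$, and
reduction modulo $h$ is compatible with tensor products.

\smallskip

\noindent $\bullet$ The braiding $\RR=\tau R$ is a diagonalizable module
automorphism of $V\otimes V$ with eigenvalues of the form $\pm q^n$,
$n\in\ZZ$. The $R$-matrix preserves $L\otimes_\bA L$, and
\begin{equation}
\label{eq:R}
R=1+hr+O(h^2)\ .
\end{equation}
This means that $(R-1)/h$ preserves $L\otimes_\bA L$ and induces on
$\bV\otimes\bV$ the standard classical $r$-matrix $r\in\gg\otimes\gg$.

\smallskip

\noindent $\bullet$ Put $r^-=\frac12(r-\tau(r))$. The element
\begin{equation}
\label{eq:phi}
\phi=[r^-_{12},r^-_{13}]+[r^-_{12},r^-_{23}]+[r^-_{13},r^-_{23}]
\in\gg^{\otimes 3}
\end{equation}
is $\gg$-invariant (the modified classical Yang--Baxter equation).

\smallskip

For $\gg=gl_2(\CC)$ let $E,F,H$ be the standard basis of $sl_2(\CC)$, and
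write $X\wedge Y=X\otimes Y-Y\otimes X$. Then $r^-=\pm E\wedge F$, the sign
depending on the conventions for $R$. For either sign, \eqref{eq:phi}
becomes
\begin{equation}
\label{eq:phi2}
\phi=H\otimes(E\wedge F)+E\otimes(F\wedge H)+F\otimes(H\wedge E)\ .
\end{equation}

\begin{definition}[\cite{BZ}]
The {\it normalized braiding} $\sigma$ is the involution of $V\otimes V$
acting as $\pm1$ wherever $\RR$ acts as $\pm q^n$. Writing $\sigma_{i,i+1}$
for its action on two adjacent factors of $V^{\otimes n}$, set
$$S^n_\sigma V=\bigcap_{i=1}^{n-1}\ker(\sigma_{i,i+1}-1)\ ,\qquad
\Lambda^n_\sigma V=\bigcap_{i=1}^{n-1}\ker(\sigma_{i,i+1}+1)\ .$$
The {\it braided symmetric and exterior algebras} are
$$S_\sigma(V)=T(V)/\langle\Lambda^2_\sigma V\rangle\ ,\qquad
\Lambda_\sigma(V)=T(V)/\langle S^2_\sigma V\rangle\ .$$
\end{definition}

Algebras of symmetric type are regarded as purely even, and algebras of
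exterior type as superalgebras with odd generators. We write $|a|$ for
parity, $[a,b]$ for the supercommutator, and ${\bf m}$ for the
multiplication of any number of factors.

\section{Main results}

\subsection{Braided algebras and Poisson closures}

The Lie algebra $\gg$ acts on $S(\bV)$ and $\Lambda(\bV)$ by even
derivations. Hence on each of them the bracket
\begin{equation}
\label{eq:bracket}
\{a,b\}={\bf m}\,r^-(a\otimes b)
\end{equation}
is super-anticommutative and obeys the super-Leibniz rule. Its
{\it Jacobian} is
$$J(a,b,c)=(-1)^{|a||c|}\{a,\{b,c\}\}+(-1)^{|b||a|}\{b,\{c,a\}\}
+(-1)^{|c||b|}\{c,\{a,b\}\}\ .$$
The {\it Poisson closures} $\overline{S(\bV)}$ and
$\overline{\Lambda(\bV)}$ are the quotients of $S(\bV)$ and $\Lambda(\bV)$
by the ideals generated by $J(\bV,\bV,\bV)$.

A graded $\CC(q)$-algebra $B$ is a {\it flat $q$-deformation} of a Poisson
superalgebra $\bB$ if it has a graded $\bA$-subalgebra $B_\bA$, free over
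$\bA$, such that $B=\CC(q)\otimes_\bA B_\bA$, $\bB=B_\bA/hB_\bA$, and the
bracket of $\bB$ is induced by $h^{-1}[\cdot,\cdot]$.

\begin{maintheorem}[{\cite[Theorem 2.21]{BZ}}]
\label{th:poisson}
For every $V$ in $\OO_f$ the bracket \eqref{eq:bracket} makes both Poisson
closures into Poisson (super)algebras, and:

\noindent (a) $S_\sigma(V)$ is a flat $q$-deformation of a Poisson quotient
of $\overline{S(\bV)}$. In particular,
$\dim S_\sigma(V)_n\le\dim\overline{S(\bV)}_n$ for all $n$.

\noindent (b) $\Lambda_\sigma(V)$ is a flat $q$-deformation of a Poisson
quotient of $\overline{\Lambda(\bV)}$. In particular,
$\dim\Lambda_\sigma(V)_n\le\dim\overline{\Lambda(\bV)}_n$ for all $n$.

In both cases the quotient map is $\gg$-equivariant, and the deformation
preserves the character in each degree.
\end{maintheorem}

\subsection{Braided powers of simple $U_q(gl_2(\CC))$-modules}

Let $V_{(\lambda_1,\lambda_2)}$ be the simple module with highest weight
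$(\lambda_1\ge\lambda_2)$, and put $V_\ell=V_{(\ell,0)}$.

\begin{maintheorem}[{\cite[Theorem 2.35]{BZ}}]
\label{th:cubes}
Let $\ell\ge0$. If $\ell$ is odd, then
$$S^3_\sigma V_\ell\cong\bigoplus_{0\le i\le\frac{\ell-1}{2}}
V_{(3\ell-2i,2i)}\ ,\qquad \Lambda^3_\sigma V_\ell=0\ .$$
If $\ell$ is even, then
$$S^3_\sigma V_\ell\cong\bigoplus_{0\le i\le\frac{3\ell}{4}}
V_{(3\ell-2i,2i)}\ ,\qquad
\Lambda^3_\sigma V_\ell\cong
\bigoplus_{\frac{\ell}{2}\le i\le\frac{3\ell-2}{4}}
V_{(3\ell-2i-1,2i+1)}\ .$$
\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem 2.34]{BZ}}]
\label{th:fourth}
One has $\Lambda^n_\sigma V_\ell=0$ whenever $\ell\ge0$ and $n\ge4$.
\end{maintheorem}

\section{Proofs of main results}

\subsection{Commutators and the proof of Theorem \ref{th:poisson}}

We begin with the expansion of $\sigma$ at $q=1$.

\begin{lemma}
\label{le:sigma}
The involution $\sigma$ preserves $L\otimes_\bA L$, and
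$\tau\sigma=1+hr^-+O(h^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $\RR^2=1+h(r+\tau(r))+O(h^2)$. So the binomial series for
$(\RR^2)^{-1/2}$ converges over $\CC[[h]]$. It acts as $q^{-n}$ wherever
$\RR$ acts as $\pm q^n$, and therefore $\sigma=\RR(\RR^2)^{-1/2}$. Thus the
matrix entries of $\sigma$ in a basis of $L\otimes_\bA L$ lie in
$\CC(q)\cap\CC[[h]]=\bA$, and
$$\tau\sigma=R\,(\RR^2)^{-1/2}
=1+h\bigl(r-\tfrac12(r+\tau(r))\bigr)+O(h^2)\ .\qedhere$$
\end{proof}

Let $(B,C,\ee)$ be either $(S_\sigma(V),S(\bV),1)$ or
$(\Lambda_\sigma(V),\Lambda(\bV),-1)$. In $C$ we have
$\{a,\{b,c\}\}={\bf m}\,(r^-_{12}+r^-_{13})r^-_{23}(a\otimes b\otimes c)$.
The other two terms of $J$ give the operators
$(r^-_{23}+r^-_{21})r^-_{31}$ and $(r^-_{31}+r^-_{32})r^-_{12}$ once their
factors are put in the order $a,b,c$. Since $r^-_{ji}=-r^-_{ij}$, the three
operators add up to $\phi$, and
\begin{equation}
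\label{eq:jacobian}
J(a,b,c)=(-1)^{|a||c|}\,{\bf m}\,\phi(a\otimes b\otimes c)\ .
\end{equation}
So the ideal $I$ defining the Poisson closure is generated by
${\bf m}\,\phi(\bV^{\otimes3})$. It is $\gg$-stable because $\phi$ is
invariant, and hence $\{C,I\}\subset I$ by \eqref{eq:bracket}. As $\gg$
acts by derivations, \eqref{eq:jacobian} also gives $J(C,C,C)\subset I$.
Thus $C/I$ is Poisson.

Let $B_\bA\subset B$ be the $\bA$-subalgebra generated by $L$. In each
degree and weight it is a finitely generated torsion-free module over the
principal ideal domain $\bA$. So it is free, and
$B=\CC(q)\otimes_\bA B_\bA$. Consequently $\bB=B_\bA/hB_\bA$ has the same
graded character as $B$. It is a quotient of $T(\bV)$ as an algebra and as
a $\gg$-module.

The relations of $B$ say that ${\bf m}\sigma=\ee{\bf m}$ on $V\otimes V$.
By Lemma \ref{le:sigma} this gives first
${\bf m}\tau\equiv\ee{\bf m}\pmod h$, and then, on $L\otimes_\bA L$,
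\begin{equation}
\label{eq:commutator}
{\bf m}-\ee\,{\bf m}\tau=\ee\,{\bf m}\tau(\tau\sigma-1)
=h\,{\bf m}\,r^-+O(h^2)\ .
\end{equation}
The left side is the supercommutator of generators. By the Leibniz rule,
$[B_\bA,B_\bA]\subset hB_\bA$. Hence $\bB$ is supercommutative, and
$h^{-1}[\cdot,\cdot]$ induces a bracket on it. This bracket is Poisson,
because the supercommutator satisfies the Leibniz and Jacobi identities.
The surjection $C\to\bB$ respects brackets of generators by
\eqref{eq:commutator}, so it respects all brackets. Therefore it kills $J$
and factors through $C/I$. Theorem \ref{th:poisson} is proved. \qed

\subsection{The kernel of $\phi$ and the proof of Theorem \ref{th:cubes}}

From now on $\gg=gl_2(\CC)$ and $V=V_\ell$. The simple summands of
$V^{\otimes n}$ have the form $V_{(n\ell-k,k)}$, so they are distinguished
by their restrictions to $U_q(sl_2(\CC))$. The module $\bV$ has a basis
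$v_0,\dots,v_\ell$ with
$$Ev_i=iv_{i-1}\ ,\qquad Fv_i=(\ell-i)v_{i+1}\ ,\qquad
Hv_i=(\ell-2i)v_i\ .$$

By Lemma \ref{le:sigma}, the projectors $\frac12(1\pm\sigma)$ reduce to
$\frac12(1\pm\tau)$, so the braided squares have the classical characters.
In other words,
\begin{equation}
\label{eq:square}
V\otimes V\cong\bigoplus_{j=0}^{\ell}V_{(2\ell-j,j)}\ ,\quad
\text{and $\sigma$ acts on the $j$-th summand as $(-1)^j$.}
\end{equation}

\begin{lemma}
\label{le:duality}
There are module isomorphisms $S^n_\sigma V\cong S_\sigma(V)_n$ and
$\Lambda^n_\sigma V\cong\Lambda_\sigma(V)_n$.
\end{lemma}

\begin{proof}
We work over $U_q(sl_2(\CC))$, where all objects of $\OO_f$ are self-dual.
A nondegenerate invariant form $\beta$ on $V$ gives one on $V^{\otimes n}$:
$$(x_1\otimes\dots\otimes x_n,\ y_n\otimes\dots\otimes y_1)
\mapsto\prod_i\beta(x_i,y_i)\ .$$
The summands in \eqref{eq:square} are pairwise non-isomorphic, hence
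pairwise orthogonal. So the two braided squares are annihilators of each
other. It follows that $S^n_\sigma V$ is the annihilator of
$\langle\Lambda^2_\sigma V\rangle\cap V^{\otimes n}$. It is therefore dual,
and so isomorphic, to $S_\sigma(V)_n$. The exterior case is the same.
\end{proof}

Fix an integer $k$ with $0\le k\le 3\ell/2$. Let $M\subset V^{\otimes3}$
and $\bM\subset\bV^{\otimes3}$ be the spaces of highest weight vectors of
weight $(3\ell-k,k)$. They have the same dimension, and $\phi$ preserves
$\bM$.

\begin{proposition}
\label{pr:kernel}
The kernel of $\phi|_{\bM}$ has dimension $0$ if $\dim\bM$ is even, and
dimension $1$ if $\dim\bM$ is odd.
\end{proposition}

\begin{proof}
Give the real span of the $v_i$ the inner product
$\langle v_i,v_j\rangle=\delta_{ij}\binom{\ell}{i}^{-1}$. Then $E^*=F$ and
$H^*=H$, so $\phi^*=-\phi$ by \eqref{eq:phi2}. Since $\bM$ is defined over
the reals, $\phi|_{\bM}$ is given by a real skew-symmetric matrix and has
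even rank. It remains to show that its kernel has dimension at most $1$.
We may assume that $\ell\ge1$.

Let $u=\sum_i v_i\otimes w_i$ be a nonzero element of this kernel, with
$w_i\in\bV\otimes\bV$. Subscripts on $E,F,H$ will refer to the two factors
of $\bV\otimes\bV$. The equation $Eu=0$ gives
$(i+1)w_{i+1}=-(E_1+E_2)w_i$ for $i<\ell$, so $w_0\ne0$. By
\eqref{eq:phi2}, the coefficient of $v_0$ in $\phi u$ is
$\ell(E\wedge F)w_0+(F\wedge H)w_1$. Substituting for $w_1$, we obtain
\begin{equation}
\label{eq:tridiagonal}
\bigl((\ell+H_1)E_1F_2+H_1F_2E_2-H_2F_1E_1-(\ell+H_2)F_1E_2\bigr)w_0=0\ .
\end{equation}
The vector $w_0$ is a combination of the $v_a\otimes v_b$ with $a+b=k$.
The last three terms of \eqref{eq:tridiagonal} do not lower $a$, while the
first acts by
$$v_a\otimes v_b\mapsto 2a(\ell-a+1)(\ell-b)\,v_{a-1}\otimes v_{b+1}\ .$$
Take the term of $w_0$ with the least $a$. Its image under this map cannot
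cancel against anything in \eqref{eq:tridiagonal}. So $a=0$ or $b=\ell$,
that is, $a=\max(0,k-\ell)$. Thus one fixed coordinate is nonzero on every
nonzero vector of the kernel, and the kernel has dimension at most $1$.
\end{proof}

We now prove Theorem \ref{th:cubes}. Let $m_+$ and $m_-$ be the
multiplicities of $V_{(3\ell-k,k)}$ in $S^3_\sigma V$ and
$\Lambda^3_\sigma V$.

By the Clebsch--Gordan rule, each of $V_{(2\ell-j,j)}\otimes V$ and
$V\otimes V_{(2\ell-j,j)}$ contains $V_{(3\ell-k,k)}$ once if
$$\max(0,k-\ell)\le j\le\min(k,2\ell-k)\ ,$$
and does not contain it otherwise. So $\dim M$ is the number of such $j$.
By \eqref{eq:square}, the involutions $\sigma_{12}$ and $\sigma_{23}$ of $M$
both have trace $d=\sum(-1)^j$, summed over this interval. Hence $|d|$ is
$0$ or $1$ according as $\dim M$ is even or odd. The $(\pm1)$-eigenspace of
either involution has dimension $\frac12(\dim M\pm d)$. Intersecting the
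two eigenspaces with the same sign, we get
\begin{equation}
\label{eq:lower}
m_+\ge\max(d,0)\ ,\qquad m_-\ge\max(-d,0)\ .
\end{equation}

On the other hand, the natural map
$\bV^{\otimes3}\to S(\bV)_3\oplus\Lambda(\bV)_3$ is onto. By
\eqref{eq:jacobian} it induces a surjection of $\gg$-modules
$$\bV^{\otimes3}/\phi(\bV^{\otimes3})\twoheadrightarrow
\overline{S(\bV)}_3\oplus\overline{\Lambda(\bV)}_3\ .$$
By Theorem \ref{th:poisson} and Lemma \ref{le:duality}, the target has a
quotient with the character of $S^3_\sigma V\oplus\Lambda^3_\sigma V$.
Passing to highest weight vectors and applying Proposition \ref{pr:kernel},
we get
$$m_++m_-\le\dim\bigl(\bM/\phi\bM\bigr)=|d|\ .$$
So both inequalities in \eqref{eq:lower} are equalities.

It remains to read off $d$. If $k\le\ell$, then $j$ runs from $0$ to $k$,
so $d=1$ for even $k$ and $d=0$ for odd $k$. If $k>\ell$, then $j$ takes
$3\ell-2k+1$ consecutive values starting at $k-\ell$, so $d=0$ for odd
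$\ell$ and $d=(-1)^k$ for even $\ell$. Writing $k=2i$ when $d=1$ and
$k=2i+1$ when $d=-1$ gives the stated decompositions. Theorem
\ref{th:cubes} is proved. \qed

\subsection{Extreme weights and the proof of Theorem \ref{th:fourth}}

Let $\bB$ be the quotient of $\Lambda(\bV)$ given by Theorem
\ref{th:poisson}(b). By Lemma \ref{le:duality}, $\bB_n$ has the character
of $\Lambda^n_\sigma V$. Since $\bB$ is generated in degree $1$, it
suffices to show that $\bB_2\bB_2=0$.

By Theorem \ref{th:cubes}, every summand $V_{(3\ell-k,k)}$ of
$\Lambda^3_\sigma V$ has $k>\ell$. So all eigenvalues of $H$ on $\bB_3$ lie
strictly between $-\ell$ and $\ell$. Let $x\in\bB_2$ satisfy $Hx=\mu x$.
Then $v_0x=0$ if $\mu\ge0$, and $v_\ell x=0$ if $\mu\le0$. In either case
$v_0v_\ell x=-v_\ell v_0x=0$. Therefore the submodule
$$N=\{y\in\bB_2: y\bB_2=0\}$$
contains $v_0v_\ell$.

But $v_0\otimes v_\ell$ generates $\bV\otimes\bV$. Indeed, its images under
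the powers of $F$ span $\bV\otimes v_\ell$, and a submodule containing
$\bV\otimes v_j$ also contains $\bV\otimes Ev_j$. Hence $N=\bB_2$. Theorem
\ref{th:fourth} is proved. \qed

\end{document}
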